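\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\DeclareMathOperator{\Pic}{Pic}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propo}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title[The functorial bound by orthogonal projection]
{The functorial lower bound for the essential minimum
by orthogonal projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $V$ be an irreducible subvariety of a power $E^N$ of an elliptic
curve, and let $H\neq V$ be the smallest translate of an abelian
subvariety containing it. Starting from Galateau's bound for $H=E^N$,
Viada obtained a sharp lower bound for the essential minimum of $V$ with
$\deg H$ in the numerator. We give a short proof of her theorem from the
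same starting point: we pull $V$ back by an orthogonal projection and
compute one degree.
\end{abstract}

\maketitle

\section{Introduction}

All varieties and points are defined over $\Qbar$. Let $A$ be an abelian
variety with a symmetric ample line bundle $\cL$. We write $h_\cL$ for
the N\'eron--Tate height, and $\deg_\cL X=(\cL^{\dim X}\cdot X)$ for the
degree of a reduced equidimensional closed subset $X$. (In \cite{V},
$\cL$ is first replaced by its least very ample power. That power is at
most the third, so the difference affects only the constants below.)
For an elliptic curve $E$, the standard bundle $\cO_N$ on $E^N$ is the
exterior tensor product of $N$ copies of $\cO_E(0)$.

Let $H$ be a translate of an abelian subvariety of $A$. An irreducible
subvariety $V\subsetneq H$ is \emph{transverse in $H$} if no smaller such
translate contains it. Its \emph{essential minimum} is
\[
\mu_\cL(V)=\inf\bigl\{\theta \;:\; \{x\in V: h_\cL(x)\le\theta\}
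\text{ is Zariski dense in }V\bigr\}.
\]

Ullmo \cite{U} and Zhang \cite{Z} proved that this number is positive,
and David and Philippon \cite{DP} gave explicit lower bounds. For
varieties transverse in the whole ambient group, bounds which are
essentially optimal in the degree are due to Amoroso and David \cite{AD}
for tori, and to Galateau \cite{G} for a class of abelian varieties
containing $E^N$. Galateau's constant depends on the polarized ambient
variety. Using his theorem inside $H$ therefore does not tell us how the
bound varies with $H$. This is the functorial problem, which Viada
solved with the following two theorems. The second is the main result
of \cite{V}.

\begin{thm}[Viada]\label{isog}
For every $\eta>0$ there is $c_1=c_1(E,n,\eta)>0$ with the following
property. If $\phi:E^n\to E^n$ is an isogeny and $V$ is transverse in
$E^n$, of dimension $d$, then
\[
\mu_{\phi^*\cO_n}(V)\ \ge\ c_1\,
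\frac{(\deg_{\phi^*\cO_n}E^n)^{\frac1{n-d}-\eta}}
     {(\deg_{\phi^*\cO_n}V)^{\frac1{n-d}+\eta}}.
\]
\end{thm}

\begin{thm}[Viada]\label{main}
For every $\eta>0$ there is $c_2=c_2(E,N,\eta)>0$ with the following
property. If $H\subset E^N$ is a translate of an abelian subvariety of
dimension $n$ and $V$ is transverse in $H$, of dimension $d$, then
\[
\mu_{\cO_N}(V)\ \ge\ c_2\,
\frac{(\deg_{\cO_N}H)^{\frac1{n-d}-\eta}}
     {(\deg_{\cO_N}V)^{\frac1{n-d}+\eta}}.
\]
\end{thm}

The proof of Theorem \ref{main} in \cite{V} transports $V$ to $E^n$. It
chooses a complement of $H$ by a lemma of Bertrand, and changes
coordinates so that all maximal minors of a certain matrix are non-zero,
controlling these steps by results of Masser and W\"ustholz. It then
expresses a power of $\cO_N|_H$ through $\binom Nn$ isogenies of $E^n$,
applies Theorem \ref{isog} to each, and recombines the bounds. Checcoli,
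Veneziano and Viada \cite{CVV} extended this method to other abelian
varieties.

We enlarge $V$ instead, until it is transverse in $E^N$. Suppose that
$H$ passes through the origin, and put $t=\deg H$ and $k=n-d$. Then $t$
times the orthogonal projection onto $H$ is a homomorphism
$\pi:E^N\to H$. A component $W$ of $\pi^{-1}(V)$ is transverse in $E^N$,
has the same codimension $k$, and satisfies
\[
\mu(W)\le t^{-2}\mu(V),\qquad
\frac{\deg W}{\deg E^N}\le t^{2k}\,\frac{\deg V}{\deg H}.
\]
When these are inserted in Galateau's bound for $W$, the factors $t^{-2}$
and $t^{2k}$ cancel up to an arbitrarily small power of $t$, and Theorem
\ref{main} results. None of the steps listed in the previous paragraph
is needed. As in \cite{V} and \cite{CVV}, Galateau's theorem is the one
diophantine input, and it is not reproved here. We apply it once, on the
fixed pair $(E^N,\cO_N)$. Everything else is proved from textbook facts.
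The same lines give Theorem \ref{isog} and the generalization in
\cite{CVV}.

The projection is classical: it comes from the proof of Poincar\'e's
reducibility theorem, and is a multiple of the norm endomorphism of
\cite[\S5.3]{BL}. Passing to a preimage, so that a change of height is
balanced by a change of degree, is the idea of Viada's proof of Theorem
\ref{isog} in \cite[\S3]{V}. Our observation is that this idea, used
with a projection in place of an isogeny, proves the main theorem
directly. Reductions to the transverse case also occur in work on
generalized Lehmer problems; see R\'emond \cite{R} and, for tori,
Amoroso, Andriamandratomanana and Simon \cite[\S5]{AAS}. We have not
compared our argument with the proofs in these two works, and we claim
no priority for the principle of such a reduction.

Section \ref{prelim} lists the results we quote. In Section \ref{proj}
we construct $\pi$ and $W$, and in Section \ref{concl} we deduce both
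theorems. The appendix, which the proofs do not use, applies the
construction to the conjectures at the end of \cite{V}.

\section{Preliminaries}\label{prelim}

\subsection{Morphisms and polarizations}
The following can be found in \cite[Chapters 2 and 3]{BL}. A line bundle
$\cL$ on $A$ defines a self-dual homomorphism
$\varphi_\cL:A\to\widehat A=\Pic^0(A)$, which determines $\cL$ modulo
$\Pic^0(A)$. For a homomorphism $f:B\to A$ one has
$\varphi_{f^*\cL}=\hat f\varphi_\cL f$. If $\cM$ is an ample bundle on
$B$, of type $(d_1,\dots,d_n)$, then
$\ker\varphi_\cM\cong\prod_i(\ZZ/d_i\ZZ)^2$ and
$\deg_\cM B=n!\,d_1\cdots d_n$. In particular
\begin{equation}\label{kill}
\ker\varphi_\cM\ \text{ is annihilated by }\ \deg_\cM B.
\end{equation}

\subsection{Relations of degrees}
Isogenies are \'etale in characteristic zero. So for an isogeny $\sigma$
the projection formula gives
\begin{equation}\label{pull}
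\deg_{\sigma^*\cL}\sigma^{-1}(X)=\deg\sigma\cdot\deg_\cL X.
\end{equation}
For multiplication by an integer $t\ge1$ and $X$ of pure codimension
$r$, this becomes
\begin{equation}\label{mult}
\deg_\cL\,[t]^{-1}X=t^{2r}\deg_\cL X.
\end{equation}
On a product, the binomial theorem gives
\begin{equation}\label{prod}
\deg_{\cM\boxtimes\cM'}(X\times X')
=\binom{\dim X+\dim X'}{\dim X'}\deg_\cM X\,\deg_{\cM'}X'.
\end{equation}
Degrees are invariant under translation.

\subsection{Heights and essential minima}
The height $h_\cL$ is a non-negative quadratic form, invariant under
translation by torsion points. It satisfies $h_{f^*\cL}=h_\cL\circ f$
and $h_{\cM\boxtimes\cM'}(x,x')=h_\cM(x)+h_{\cM'}(x')$; see
\cite[\S B.5]{HS}. We use Galateau's theorem in the form recalled in
\cite[\S2.3]{CVV}.

\begin{thm}[Galateau \cite{G}]\label{gal}
Let $A$ be a power of an elliptic curve or, more generally, an abelian
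variety with a positive density of ordinary primes over some number
field of definition. Let $\cL$ be symmetric and ample. For every
$\varepsilon>0$ there is $c_0=c_0(A,\cL,\varepsilon)>0$ such that every
$W$ transverse in $A$, of codimension $k$, satisfies
\[
\mu_\cL(W)\ge c_0\,(\deg_\cL W)^{-\frac1k-\varepsilon}.
\]
\end{thm}

\section{The orthogonal projection}\label{proj}

Let $A$ be any abelian variety, of dimension $g$, with a symmetric ample
bundle $\cL$. Let $B$ be an abelian variety of dimension $n$, and let
$f:B\to A$ be a homomorphism with finite kernel. For Theorem \ref{main}
it will be an inclusion, and for Theorem \ref{isog} an isogeny. Put
\[
\cM=f^*\cL,\qquad t=\deg_\cM B.
\]
The bundle $\cM$ is symmetric and ample. Let $B'$ be the identity
component of the kernel of $q=\hat f\varphi_\cL:A\to\widehat B$. This is
the orthogonal complement of $f(B)$. Put $\cM'=\cL|_{B'}$ and
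\[
\sigma:B\times B'\to A,\qquad \sigma(b,b')=f(b)+b'.
\]
The first lemma is standard, and we include its proof.

\begin{lem}\label{split}
The map $\sigma$ is an isogeny, $\sigma^*\cL\cong\cM\boxtimes\cM'$, and
there is a homomorphism $\pi:A\to B$ with $\pi(\sigma(b,b'))=tb$.
\end{lem}

\begin{proof}
Since $qf=\varphi_\cM$ is an isogeny, $q$ is surjective and
$\dim B'=g-n$. If $\sigma(b,b')=0$, then applying $q$ gives
$\varphi_\cM(b)=0$, so $tb=0$ by \eqref{kill}. Hence $\sigma$ has finite
kernel, so it is an isogeny, and $(b,b')\mapsto tb$ factors through it.

Let $j:B'\to A$ be the inclusion. Written as a $2\times2$ matrix,
$\varphi_{\sigma^*\cL}=\hat\sigma\varphi_\cL\sigma$ has diagonal entries
$\varphi_\cM$ and $\varphi_{\cM'}$. The other two entries are $qj=0$ and
its dual. So $\sigma^*\cL$ and $\cM\boxtimes\cM'$ differ by an element
of $\Pic^0(B\times B')=\Pic^0(B)\times\Pic^0(B')$. This element is
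trivial, because the two bundles agree on $B\times\{0\}$ and on
$\{0\}\times B'$.
\end{proof}

\begin{lem}\label{degree}
If $X\subset B$ is closed of pure codimension $r$, then
$\pi^{-1}(X)\subset A$ has pure codimension $r$, and
\[
\frac{\deg_\cL\pi^{-1}(X)}{\deg_\cL A}\ \le\
t^{2r}\,\frac{\deg_\cM X}{\deg_\cM B}.
\]
\end{lem}

\begin{proof}
We have $\sigma^{-1}(\pi^{-1}(X))=[t]^{-1}X\times B'$, which gives the
codimension. By Lemma \ref{split} and formulas \eqref{pull},
\eqref{mult} and \eqref{prod},
\[
\deg\sigma\cdot\deg_\cL\pi^{-1}(X)
=\binom{g-r}{g-n}\,t^{2r}\deg_\cM X\,\deg_{\cM'}B'.
\]
For $X=B$ this reads
\[
\deg\sigma\cdot\deg_\cL A=\binom{g}{g-n}\deg_\cM B\,\deg_{\cM'}B'.
\]
Divide the first identity by the second, and use
$\binom{g-r}{g-n}\le\binom{g}{g-n}$.
\end{proof}

\begin{propo}\label{lift}
Let $V$ be transverse in $B$. Then $\pi^{-1}(V)$ has an irreducible
component $W$ which is transverse in $A$ and satisfies
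\[
\mu_\cM(V)\ge t^{2}\mu_\cL(W).
\]
\end{propo}

\begin{proof}
Choose an irreducible component $U$ of $[t]^{-1}V$. As $[t]$ is finite
and \'etale, $\dim U=\dim V$ and $[t]U=V$. Put
\[
W=\sigma(U\times B')=f(U)+B'.
\]
This is an irreducible closed subset of $\pi^{-1}(V)$ of the same
dimension, hence a component.

Suppose that $W$ lies in a translate of an abelian subvariety $C$ of
$A$. Then $C$ contains all differences of points of $W$. So it contains
$B'$ and $f(U-U)$, and therefore also $[t]f(U-U)=f(V-V)$. Being
irreducible, $V$ then lies in a translate of the identity component of
$f^{-1}(C)$. Since $V$ is transverse, $f^{-1}(C)=B$. Thus
$C\supset f(B)+B'=A$, and $W$ is transverse in $A$.

Let $\theta>\mu_\cM(V)$ and $S=\{u\in U: h_\cM(tu)\le\theta\}$. Then
$[t]S$ is dense in $V$, so $S$ is dense in $U$, because $U$ is
irreducible and $\dim U=\dim V$. The torsion points of $B'$ are dense in
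$B'$. Hence the points $f(u)+\zeta$, with $u\in S$ and $\zeta\in B'$
torsion, are dense in $W$. They satisfy
\[
h_\cL(f(u)+\zeta)=h_\cM(u)=t^{-2}h_\cM(tu)\le t^{-2}\theta.
\]
So $\mu_\cL(W)\le t^{-2}\theta$, and we let $\theta$ decrease to
$\mu_\cM(V)$.
\end{proof}

\section{The proof of Theorems \ref{isog} and \ref{main}: conclusion}
\label{concl}

We keep the notation of Section \ref{proj}.

\begin{thm}\label{general}
Let $(A,\cL)$ be as in Theorem \ref{gal}, let $\eta>0$, and put
$c=c_0\bigl(A,\cL,\tfrac{\eta}{2g}\bigr)(\deg_\cL A)^{-1-\eta}$. For
every $f:B\to A$ with finite kernel and every $V$ transverse in $B$, of
codimension $k$,
\[
\mu_\cM(V)\ \ge\ c\,
\frac{(\deg_\cM B)^{\frac1k-\eta}}{(\deg_\cM V)^{\frac1k+\eta}}.
\]
\end{thm}

\begin{proof}
Take $W$ as in Proposition \ref{lift}. Recall that $t=\deg_\cM B$. By
Lemma \ref{degree}, $W$ has codimension $k$ in $A$ and
\begin{equation}\label{degW}
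\deg_\cL W\le \deg_\cL A\cdot t^{2k-1}\deg_\cM V.
\end{equation}
Theorem \ref{gal}, applied to $W$ with $\varepsilon=\eta/(2g)$, gives
\begin{equation}\label{final}
\begin{split}
\mu_\cM(V)\ge t^2\mu_\cL(W)
&\ge c_0\,t^2\bigl(\deg_\cL A\cdot t^{2k-1}\deg_\cM V
       \bigr)^{-\frac1k-\varepsilon}\\
&=\frac{c_0}{(\deg_\cL A)^{\frac1k+\varepsilon}}\cdot
  \frac{t^{\frac1k-(2k-1)\varepsilon}}
       {(\deg_\cM V)^{\frac1k+\varepsilon}}.
\end{split}
\end{equation}
All degrees are at least $1$, and
$\varepsilon\le(2k-1)\varepsilon\le\eta$. The claim follows.
\end{proof}

Theorem \ref{isog} is the case $A=B=E^n$, $\cL=\cO_n$, $f=\phi$. For
Theorem \ref{main} it remains to move $H$ to the origin.

\begin{proof}[Proof of Theorem \ref{main}]
Take $(A,\cL)=(E^N,\cO_N)$. Write $H=B+p$ with $B$ an abelian
subvariety, and let $f:B\to A$ be the inclusion. Since $A=B+B'$, we may
choose $p\in B'$. By Lemma \ref{split},
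$h_\cL(x+p)=h_\cM(x)+h_\cL(p)$ for all $x\in B$. Therefore
\begin{equation}\label{transl}
\mu_\cL(V)=\mu_\cM(V-p)+h_\cL(p)\ \ge\ \mu_\cM(V-p).
\end{equation}
The variety $V-p$ is transverse in $B$, of codimension $n-d$. Moreover
$\deg_\cM(V-p)=\deg_\cL V$ and $\deg_\cM B=\deg_\cL H$. Theorem
\ref{general} for $V-p$ now gives the required bound. As
$\deg_{\cO_N}E^N=N!$, the constant is
\[
c_2=c_0\bigl(E^N,\cO_N,\tfrac{\eta}{2N}\bigr)\,(N!)^{-1-\eta},
\]
which depends neither on $H$ nor on $V$.
\end{proof}

The last proof applies unchanged to every pair $(A,\cL)$ for which the
conclusion of Theorem \ref{gal} holds. This gives the main theorem of
\cite{CVV}.

\section{Appendix: the functorial conjectures}

Let $V$ be transverse in a translate $H\subset A$, of codimension $k$ in
$H$. The obstruction index $\omega_\cL(V,H)$ is the least degree of a
hypersurface of $H$ containing $V$. For $A=E^N$, Conjectures 8.1 and 8.2
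of \cite{V} predict respectively that
\begin{equation}\label{conj}
\mu_\cL(V)\gg\frac{\deg_\cL H}{\omega_\cL(V,H)}
\qquad\text{and}\qquad
\mu_\cL(V)\gg\left(\frac{\deg_\cL H}{\deg_\cL V}\right)^{\frac1k}.
\end{equation}
Here and below, implied constants depend only on $(A,\cL)$. The precise
form of Galateau's theorem \cite{G} is that, under the hypotheses of
Theorem \ref{gal},
\begin{equation}\label{galfine}
\mu_\cL(W)\gg
\frac{\bigl(\log(3\deg_\cL W)\bigr)^{-\lambda}}{\omega_\cL(W,A)},
\qquad \lambda=\bigl(5g(k+1)\bigr)^{k+1}.
\end{equation}

\begin{propo}
For a given pair $(A,\cL)$, each bound in \eqref{conj} holds for all $H$
as soon as it holds for $H=A$. If $(A,\cL)$ is as in Theorem \ref{gal},
then unconditionally
\[
\mu_\cL(V)\gg\frac{\deg_\cL H}{\omega_\cL(V,H)}\,
\bigl(\log(3\deg_\cL H\,\deg_\cL V)\bigr)^{-\lambda}.
\]
\end{propo}

\begin{proof}
By \eqref{transl} we may assume that $H=B$ is an abelian subvariety.
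Take $W$ as in Proposition \ref{lift}. The reduction of the second bound
in \eqref{conj} is the computation \eqref{final} with $\varepsilon=0$.

If a hypersurface $Z$ of $B$ contains $V$, then $\pi^{-1}(Z)$ is a
hypersurface of $A$ containing $W$. Lemma \ref{degree} with $r=1$ thus
gives $\omega_\cL(W,A)\le\deg_\cL A\cdot t\,\omega_\cL(V,B)$. Together
with $\mu_\cL(V)\ge t^2\mu_\cL(W)$, this yields
\[
\frac{\mu_\cL(V)\,\omega_\cL(V,B)}{\deg_\cL B}\ \ge\
\frac{\mu_\cL(W)\,\omega_\cL(W,A)}{\deg_\cL A},
\]
which reduces the first bound in \eqref{conj} to the case $H=A$. For the
last assertion, bound the right-hand side by \eqref{galfine}, and note
that $\log(3\deg_\cL W)\ll\log(3t\deg_\cL V)$ by \eqref{degW}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAS} F. Amoroso, N. H. Andriamandratomanana and D. Simon,
\emph{Sur une conjecture de Schinzel}, arXiv:2502.10549 (2025).

\bibitem{AD} F. Amoroso and S. David, \emph{Minoration de la hauteur
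normalis\'ee dans un tore}, J. Inst. Math. Jussieu 2 (2003), 335--381.

\bibitem{BL} Ch. Birkenhake and H. Lange, \emph{Complex Abelian
Varieties}, 2nd ed., Springer, Berlin, 2004.

\bibitem{CVV} S. Checcoli, F. Veneziano and E. Viada, \emph{A sharp
Bogomolov-type bound}, New York J. Math. 18 (2012), 891--910.

\bibitem{DP} S. David and P. Philippon, \emph{Minorations des hauteurs
normalis\'ees des sous-vari\'et\'es de vari\'et\'es ab\'eliennes II},
Comment. Math. Helv. 77 (2002), 639--700.

\bibitem{G} A. Galateau, \emph{Une minoration du minimum essentiel sur
les vari\'et\'es ab\'eliennes}, Comment. Math. Helv. 85 (2010),
775--812.

\bibitem{HS} M. Hindry and J. H. Silverman, \emph{Diophantine Geometry:
An Introduction}, Graduate Texts in Math. 201, Springer, New York, 2000.

\bibitem{R} G. R\'emond, \emph{G\'en\'eralisations du probl\`eme de
Lehmer et applications \`a la conjecture de Zilber--Pink}, in Around the
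Zilber--Pink conjecture, Panor. Synth\`eses 52, Soc. Math. France, 2017.

\bibitem{U} E. Ullmo, \emph{Positivit\'e et discr\'etion des points
alg\'ebriques des courbes}, Ann. of Math. 147 (1998), 167--179.

\bibitem{V} E. Viada, \emph{A functorial lower bound for the essential
minimum of varieties in a power of an elliptic curve}, arXiv:0908.3062
(2009).

\bibitem{Z} S. Zhang, \emph{Equidistribution of small points on abelian
varieties}, Ann. of Math. 147 (1998), 159--165.

\end{thebibliography}

\end{document}
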